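# Eternal mean curvature flows of tori via a fixed point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the theorem of Magaño and Smith on the existence of eternal mean curvature flows of tori in conformal perturbations of the unit sphere $\mathbb S^3$. The proof needs no transversality and applies to an explicit open, dense set of perturbations. As a supplement, we recover their Morse-Smale theorem and the persistence of gradient flows.

## 1 - Introduction.

**1.1 - Eternal mean curvature flows.** Let $\mathbb T:=\mathbb S^1\times\mathbb S^1$. An *eternal mean curvature flow* of tori in a riemannian $3$-manifold is a smooth family $(e_t)_{t\in\mathbb R}$ of immersions of $\mathbb T$ such that
$$\Big\langle\frac{\partial e_t}{\partial t},N_t\Big\rangle+H_t=0,\tag{1.1}$$
where $N_t$ is the unit normal and $H_t$ is the sum of the principal curvatures. It is *trivial* if, after reparametrisation, it does not depend on $t$. In that case every $e_t$ is minimal.

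Mean curvature flow goes back to Brakke [2]. Its eternal solutions are scarce. In euclidean space, Hamilton [5] shows that the strictly convex ones whose mean curvature attains its maximum are translators, whilst Mramor and Payne [11] obtain non-soliton examples emanating from the catenoid. In $\mathbb S^3$, Chen and Gaspar [3] construct weak eternal flows from Clifford tori to equators. Our subject is the following result of [10], where $g$ is the round metric and a *generic* set is one containing a countable intersection of open, dense sets.

**Theorem 1.1.1, Magaño & Smith (2020).** *For every $u$ in some generic subset of $C^\infty(\mathbb S^3)$, there is an $\epsilon>0$ such that $(\mathbb S^3,e^{2su}g)$ carries a non-trivial eternal mean curvature flow of tori whenever $0<|s|<\epsilon$.*

Let $T_0:=\{(z_1,z_2)\in\mathbb C^2\ |\ |z_1|^2=|z_2|^2=1/2\}$. Its images under $\mathrm{SO}(4)$ are the *Clifford tori*, and they form a compact, connected manifold $\mathrm{CL}$. For $T\in\mathrm{CL}$, set
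$$\mathrm I[u](T):=\int_Tu\,\mathrm{dA}.\tag{1.2}$$
We prove Theorem 1.1.1 in the following stronger form.

**Theorem 1.1.2.** *The set of $u\in C^\infty(\mathbb S^3)$ for which $\mathrm I[u]$ is non-constant is open and dense. For each such $u$ and all sufficiently small $s\neq0$, there exists a non-trivial eternal mean curvature flow of embedded tori in $(\mathbb S^3,e^{2su}g)$.*

**Remark:** The whole proof is contained in Chapters 2 and 3. It uses only the three textbook results stated in Appendix A.

**1.2 - Rotating graphs.** The proof in [10] extends White's reduction [16] to the parabolic setting, in the spirit of [14]. It fixes a complete gradient flow of $\mathrm I[u]$ and perturbs it. This requires the linearised gradient flow operator to be surjective, and much of that paper is spent showing that this holds generically.

We prescribe only the Clifford torus at time $0$. We look for the flow as the graph of a function $w$ over a rotating Clifford torus, and we take the angular velocity to be the component of $w$ in the kernel of the Jacobi operator. This choice makes the linear part of the equation invertible. The rotation does not depend on $w$ uniformly in time, but it does so continuously on compact time intervals. That is enough for the Schauder-Tychonoff theorem.

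Our coordinates and the functional $\mathrm I$ are taken from [10]. Absorbing neutral modes into the motion of a frame is the idea of modulation theory (see [15], and [1] for a curvature flow). Bounded solutions over $\mathbb R$ are found as fixed points in the Lyapunov-Perron approach to invariant manifolds [7], and the use of the Schauder-Tychonoff theorem on unbounded intervals is classical [6].

**1.3 - Gradient flows.** Although Theorem 1.1.2 no longer depends on them, the two results underlying the Morse-theoretic interpretation in [10] also have short proofs. Recall that a function is of *Morse-Smale type* if its critical points are non-degenerate and their stable and unstable manifolds meet transversally. The metric of $\mathrm{CL}$ is specified in Section 4.1.

**Theorem 1.3.1.** *Let $\mathrm I[u]$ be of Morse-Smale type and let $\gamma:\mathbb R\to\mathrm{CL}$ solve $\dot\gamma=-\nabla\mathrm I[u](\gamma)$. For all small $s\ne0$, there is an eternal mean curvature flow in $(\mathbb S^3,e^{2su}g)$ such that, uniformly in $t$, $e_t$ is a graph of $C^2$ norm $O(|s|)$ over a Clifford torus at distance $O(|s|)$ from $\gamma(st)$.*

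**Theorem 1.3.2, Magaño & Smith (2020).** *The set of $u$ for which $\mathrm I[u]$ is of Morse-Smale type is generic.*

**Remark:** Both are proven in Chapter 4. We do not address the regularity of the flows in $s$, nor their enumeration, which an identification of Morse complexes would require.

## 2 - Graphs over Clifford tori.

**2.1 - General definitions.** Write $x:=(\theta,\phi)\in\mathbb T$ and identify $\mathbb C$ with $\mathbb R^2$. For $|r|<\pi/4$, the Fermi parametrisation about $T_0$ is
$$\Phi(x,r):=\big(\sin(\pi/4+r)e^{i\theta},\ \cos(\pi/4+r)e^{i\phi}\big),$$
and in these coordinates
$$g=\sin^2(\pi/4+r)\,d\theta^2+\cos^2(\pi/4+r)\,d\phi^2+dr^2.$$
Let $\Delta:=\partial_\theta^2+\partial_\phi^2$ and $L:=-2(\Delta+2)$. Let $K$ be the kernel of $L$, and let $\Pi$ be the $L^2$-orthogonal projection onto $K$, so that $\Pi L=0$. By Fourier series, $K$ consists of the functions $\psi(x)=\langle e^{i\theta},Ae^{i\phi}\rangle$, where $A$ is a real $2\times2$ matrix. For such a $\psi$, set
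$$\xi(\psi):=\begin{pmatrix}0&A\\-A^t&0\end{pmatrix}\in\mathfrak o(4).$$
At $r=0$ we have $\Phi=(e^{i\theta},e^{i\phi})/\sqrt2$ and $\partial_r\Phi=(e^{i\theta},-e^{i\phi})/\sqrt2$, so that
$$\langle\xi(\psi)\Phi,\partial_r\Phi\rangle|_{r=0}=\psi.\tag{2.1}$$
The block diagonal elements of $\mathfrak o(4)$ are tangent to $T_0$. Hence, for each $M\in\mathrm{SO}(4)$, the curves $\tau\mapsto M\exp(\tau\xi(\psi))T_0$ identify $K$ with the tangent space of $\mathrm{CL}$ at $MT_0$.

Now fix $u$ and define
$$\beta_M(x):=2\,\partial_r(u\circ M\circ\Phi)(x,0).$$
Since $T_0$ is minimal, with area form $\frac12dx$, the first variation formula and (2.1) give
$$d\mathrm I[u](MT_0)\psi=\frac14\int_{\mathbb T}\psi\,\beta_M\,dx.\tag{2.2}$$
Thus $\mathrm I[u]$ is non-constant if and only if $\Pi\beta_M\neq0$ for some $M$.

**2.2 - The mean curvature flow equation.** Consider functions $w:\mathbb T\times\mathbb R\to\,]-\pi/4,\pi/4[$, $\psi:\mathbb R\to K$ and $M:\mathbb R\to\mathrm{SO}(4)$ with $\dot M=M\xi(\psi)$. They define the family of embeddings
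$$e_t(x):=M(t)\,\Phi(x,w(x,t)).\tag{2.3}$$
Let $D$ denote differentiation in $x$, and view $z:=(w,Dw,D^2w,\psi,s)$ as a point of a finite-dimensional vector space. By a *quadratic remainder* we mean an expression $\sum q_{ij}(x,M,z)z_iz_j$, where the $q_{ij}$ are smooth on $\mathbb T\times\mathrm{SO}(4)\times\{|w|<\pi/4\}$.

**Lemma 2.2.1.** *There exist quadratic remainders $Q_0$ and $Q$, depending only on $u$, such that, for the metric $e^{2su}g$,*

*(1) $e_t$ is minimal if and only if $Lw+s\beta_M+Q_0=0$ at time $t$; and*

*(2) the family (2.3) solves (1.1) if and only if*
$$\partial_tw+Lw+\psi+s\beta_M+Q=0.\tag{2.4}$$
*Furthermore, (2.4) has the form $\partial_tw=a^{ij}w_{ij}+b$, where $a$ and $b$ are smooth functions of $(x,M,w,Dw,\psi,s)$ and $a$ is positive-definite.*

**Proof:** With respect to $g$, the graph $r=w(x)$ has unit normal $N=W^{-1}\nabla(r-w)$, where $W:=(1+g^{ij}w_iw_j)^{1/2}$ and $i,j\in\{\theta,\phi\}$. The volume density is $J:=\frac12\cos(2r)$. The mean curvature is therefore
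$$H=\operatorname{div}N=\frac1J\Big[\partial_r\Big(\frac JW\Big)-\partial_i\Big(\frac{Jg^{ij}w_j}W\Big)\Big]\bigg|_{r=w}.$$
Since $\partial_rJ/J=-2\tan(2r)$, and $g^{ij}=2\delta^{ij}$ at $r=0$, the function $H$ vanishes at $w=0$ with linearisation $Lw$. Its second order part is $-W^{-1}(g^{ij}-N^iN^j)w_{ij}$, and the matrix in brackets is positive-definite.

With respect to $e^{2su}g$, the embedding $e_t$ has unit normal $e^{-su}MN$ and mean curvature $e^{-su}\mathcal H$, where
$$\mathcal H:=H+2s\,d(u\circ M)(N).$$
Since $\partial_te_t=M(\xi(\psi)\Phi+\partial_tw\,\partial_r\Phi)$, equation (1.1) is equivalent to
$$\partial_tw+W\langle\xi(\psi)\Phi,N\rangle+We^{-2su}\,\mathcal H=0,$$
with $u$ evaluated at $e_t(x)$. This has the stated quasilinear form.

Both $\mathcal H$ and $W\langle\xi(\psi)\Phi,N\rangle+We^{-2su}\mathcal H$ are smooth functions of $(x,M,z)$ which vanish at $z=0$. By (2.1), their linear parts in $z$ are $Lw+s\beta_M$ and $Lw+\psi+s\beta_M$ respectively. Taylor's theorem in $z$ now gives (1) and (2). $\square$

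## 3 - Perturbation theory.

**3.1 - The linear operator.** Let $X^0$ and $X^2$ be the parabolic Hölder spaces over $\mathbb T\times\mathbb R$ described in Appendix A. We will take $\psi:=\Pi w$ in (2.4). The linear operator acting on $w$ is then
$$P:=\partial_t+L+\Pi.$$

**Lemma 3.1.1.** *$P:X^2\to X^0$ is an isomorphism.*

**Proof:** For $n\in\mathbb Z^2$, write $\langle n\rangle:=1+|n|$. The eigenvalue $\lambda_n$ of $L+\Pi$ on $e^{in\cdot x}$ is $1$ if $|n|^2=2$, and $2|n|^2-4$ otherwise. In particular, $|\lambda_n|\geq c\langle n\rangle^2$ for some $c>0$. In terms of Fourier coefficients, $Pw=h$ reads
$$\dot w_n+\lambda_nw_n=h_n.$$
This equation has exactly one bounded solution, obtained by integrating from $-\infty$ if $\lambda_n>0$ and from $+\infty$ if $\lambda_n<0$. It satisfies $\sup|w_n|\leq\sup|h_n|/|\lambda_n|$. In particular, $P$ is injective.

Now suppose that $\|h\|_0\leq1$. Hölder continuity in $x$ gives $|h_n|\leq C\langle n\rangle^{-\alpha}$, so that
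$$|w_n|\leq C\langle n\rangle^{-2-\alpha},\qquad|\dot w_n|\leq C\langle n\rangle^{-\alpha}.$$
The series $w:=\sum w_n(t)e^{in\cdot x}$ thus converges uniformly. Its values at two points at parabolic distance $d$ differ by at most
$$C\sum_{n\in\mathbb Z^2}\langle n\rangle^{-2-\alpha}\min(1,\langle n\rangle d)\leq C'd^\alpha.$$
Hence $\|w\|_0\leq C$. By Theorem A.2.1, there exists $\tilde w\in X^2$ with $\|\tilde w\|_2\leq C$ and
$$(\partial_t-2\Delta+1)\tilde w=h+5w-\Pi w.$$
The coefficient $\tilde w_n-w_n$ is a bounded solution of $\dot y+(2|n|^2+1)y=0$, and so vanishes. Therefore $w=\tilde w\in X^2$ and $Pw=h$. $\square$

**3.2 - The fixed point.** Given $M_0\in\mathrm{SO}(4)$ and $w\in X^2$ with $\|w\|_2\leq1/2$, let $M:\mathbb R\to\mathrm{SO}(4)$ solve the linear initial value problem
$$\dot M=M\xi(\Pi w),\qquad M(0)=M_0.\tag{3.1}$$
With $z:=(w,Dw,D^2w,\Pi w,s)$, define
$$\mathcal S(w,M_0):=-P^{-1}\big(s\beta_M+Q(x,M,z)\big).\tag{3.2}$$
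Then $w=\mathcal S(w,M_0)$ is exactly equation (2.4) with $\psi=\Pi w$.

**Lemma 3.2.1.** *There exists $C_0\geq1$ with the following property. Suppose that $4C_0^2|s|\leq1$, and give*
$$B_s:=\{w\in X^2\ |\ \|w\|_2\leq2C_0|s|\}$$
*the topology of locally uniform convergence. Then $B_s$ is compact and convex, and $\mathcal S$ maps $B_s\times\mathrm{SO}(4)$ continuously into $B_s$.*

**Proof:** Suppose that $\|w\|_2\leq1/2$ and $|s|\leq1$. By (3.1), both $M$ and $\dot M$ are bounded, so that $M$ is bounded in $X^0$. Smooth functions are Lipschitz on compact sets. Thus $\beta_M$ and $q_{ij}(x,M,z)$ are also bounded in $X^0$, by constants depending only on $u$. Since $X^0$ is a Banach algebra,
$$\|Q\|_0\leq C(\|w\|_2+|s|)^2.$$
By Lemma 3.1.1, there is therefore a $C_0\geq1$ such that
$$\|\mathcal S(w,M_0)\|_2\leq C_0\big(|s|+\|w\|_2^2\big).$$
If $4C_0^2|s|\leq1$ and $w\in B_s$, then $\|w\|_2\leq1/2$ and the right-hand side is at most $2C_0|s|$. Hence $\mathcal S$ takes values in $B_s$.

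Convexity is clear. By the Arzelà-Ascoli theorem, $B_s$ is compact, and convergence in $B_s$ implies locally uniform convergence of $Dw$, $D^2w$ and $\partial_tw$.

Finally, let $(w_k,M_{0,k})$ converge to $(w,M_0)$. The corresponding solutions of (3.1) converge locally uniformly, and therefore so do the functions in brackets in (3.2). Any subsequential limit $v\in B_s$ of $\mathcal S(w_k,M_{0,k})$ thus satisfies $Pv=P\mathcal S(w,M_0)$. Since $P$ is injective, $v=\mathcal S(w,M_0)$. This proves continuity. $\square$

**Theorem 3.2.2.** *If $4C_0^2|s|\leq1$ then, for every $M_0$, the map $\mathcal S(\cdot,M_0)$ has a fixed point in $B_s$. Every such fixed point defines, via (3.1) and (2.3), a smooth eternal mean curvature flow of embedded tori in $(\mathbb S^3,e^{2su}g)$.*

**Proof:** A fixed point $w$ exists by Lemma 3.2.1 and Theorem A.2.3. By Lemma 2.2.1, only smoothness remains to be shown.

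Suppose that $w$ is locally of parabolic class $C^{k+\alpha}$ for some $k\geq2$. Then so is $\Pi w$ and, by (3.1), so is $M$. The coefficients $a$ and $b$ of Lemma 2.2.1 are thus locally of class $C^{k-1+\alpha}$. By Theorem A.2.2, $w$ is locally of class $C^{k+1+\alpha}$. By induction, $w$ and $M$ are smooth. $\square$

**3.3 - Non-triviality.** We now prove the main result.

**Proof of Theorem 1.1.2:** Suppose that $\mathrm I[u]$ is non-constant. By (2.2), we may choose $M_0$ with $\Pi\beta_{M_0}\neq0$. Let $e$ be a flow given by Theorem 3.2.2. If $e$ is trivial, then $e_0$ is minimal, and Lemma 2.2.1 gives
$$Lw(\cdot,0)+s\beta_{M_0}=-Q_0.$$
Since $w\in B_s$, we have $|Q_0|\leq Cs^2$. Applying $\Pi$ eliminates the first term and leaves
$$|s|\,\|\Pi\beta_{M_0}\|\leq C's^2,$$
with $C'$ independent of $s$. This fails for all sufficiently small $s\neq0$, so $e$ is non-trivial.

The functions $u$ for which $\mathrm I[u]$ is constant form a closed linear subspace of $C^\infty(\mathbb S^3)$. It does not contain
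$$u:=\operatorname{Re}(z_1)\operatorname{Re}(z_2)\big(|z_1|^2-|z_2|^2\big),$$
for which $\beta_{\mathrm{Id}}=2\cos\theta\cos\phi\in K$. Its complement is therefore open and dense. This proves Theorem 1.1.2, and with it Theorem 1.1.1. $\square$

## 4 - Gradient flows over the space of Clifford tori.

**4.1 - Following a gradient flow.** Give the tangent vector $\psi\in K$ at $MT_0$ the squared length $\frac14\int\psi^2dx$. This is a constant multiple of the $L^2$ metric on normal variations used in [10]. By (2.2), $\nabla\mathrm I[u](MT_0)$ is represented by $\Pi\beta_M$.

We recall some standard linear theory (see [12] and [13]). Let $F$ be a Morse function on $\mathrm{CL}$ and let $\gamma$ be a complete solution of $\dot\gamma=-\nabla F(\gamma)$. Consider
$$D_\gamma:=\nabla_\tau+\operatorname{Hess}F$$
as an operator from $C^1$-bounded to $C^0$-bounded vector fields along $\gamma$. Call a bounded solution $\nu$ of $\nabla_\tau\nu=\operatorname{Hess}F\,\nu$ an *adjoint field*. Then:

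- Adjoint fields decay exponentially.
- Their values at $0$ form the orthogonal complement of the sum of the tangent spaces to the stable and unstable manifolds through $\gamma(0)$.
- The image of $D_\gamma$ consists of the fields which are $L^2$-orthogonal to every adjoint field.

In particular, $D_\gamma$ is surjective when $F$ is of Morse-Smale type.

**Lemma 4.1.1.** *There exists $C_1$, depending only on $u$, such that, for every fixed point in Theorem 3.2.2, the function $y:=\Pi w+s\Pi\beta_M$ satisfies $\sup|y|\leq C_1s^2$.*

**Proof:** Applying $\Pi$ to (2.4) and using $\dot M=O(|s|)$, we obtain
$$\dot y+y=s\,\partial_t(\Pi\beta_M)-\Pi Q=O(s^2).$$
Since $y$ is bounded, the estimate follows upon integrating from $-\infty$. $\square$

**Proof of Theorem 1.3.1:** After a rotation, $\gamma(0)=T_0$. For a bounded, continuous $\zeta:\mathbb R\to\mathfrak o(4)$, consider the equation
$$\dot c=-\nabla\mathrm I[u](c)+\zeta(\tau)\cdot c,\tag{4.1}$$
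where the last term denotes the infinitesimal action of $\mathfrak o(4)$ on $\mathrm{CL}$. Write $c=\exp_\gamma\eta$, and require $\eta(0)$ to be orthogonal to $\{\kappa(0)\ |\ \kappa\in\operatorname{Ker}D_\gamma\}$. On such fields, $D_\gamma$ is an isomorphism.

The implicit function theorem gives $\delta,C_2>0$ such that, for $\sup|\zeta|\leq\delta$, there is a unique solution $c_\zeta$ of this form with $\|\eta\|_{C^1}\leq C_2\delta$. It satisfies $\|\eta\|_{C^1}\leq C_2\sup|\zeta|$. By uniqueness and the Arzelà-Ascoli theorem, $c_\zeta(0)$ is continuous in $\zeta$ for locally uniform convergence.

Let $\Omega$ be a closed ball about $0$ in $K$ on which $\omega\mapsto\exp(\xi(\omega))T_0$ is a chart. Given $(w,\omega)\in B_s\times\Omega$, set $M_0:=\exp(\xi(\omega))$ and define $M$ by (3.1). Let $\bar y(t)$ be the point closest to $(\Pi w+s\Pi\beta_M)(t)$ in the ball of radius $C_1s^2$ in $K$, and set
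$$\zeta(st):=s^{-1}M(t)\,\xi(\bar y(t))\,M(t)^{-1}.$$
Then $\zeta=O(|s|)$. For small $s$, there is therefore a unique $\omega'\in\Omega$ with $c_\zeta(0)=\exp(\xi(\omega'))T_0$. The map
$$(w,\omega)\mapsto(\mathcal S(w,M_0),\omega')$$
is continuous, and has a fixed point by Theorem A.2.3.

At this point, $w$ defines an eternal mean curvature flow, and $\bar y=y$ by Lemma 4.1.1. By (3.1), the curve $\tau\mapsto M(\tau/s)T_0$ then solves (4.1). It has the same initial value as $c_\zeta$, and so equals $c_\zeta$, which lies within $O(|s|)$ of $\gamma$. $\square$

**4.2 - Polynomial perturbations.** Identify $\mathbb S^3$ with the unit quaternions $q=z_1+z_2j$, and let $\rho(q)\in\mathrm{SO}(3)$ be conjugation by $q$. For $a,b\in\mathbb S^2$, set
$$T_{a,b}:=\{q\ |\ \langle a,\rho(q)b\rangle=0\}.$$
Then $T_{i,i}=T_0$, and left and right multiplications rotate $a$ and $b$ independently. These sets are therefore precisely the Clifford tori. This identifies $\mathrm{CL}$ with the set of pairs $(\pm a,\pm b)$.

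Let $\mathcal P$ be the image under $\mathrm I$ of the polynomials on $\mathbb R^4$. Its elements are real analytic. For $R\in\mathrm O(3)$, set $f_R(a,b):=\langle a,Rb\rangle^2$.

**Lemma 4.2.1.** *Every polynomial in $f_R$ lies in $\mathcal P$.*

**Proof:** We argue as for the classical Funk transform. Let $Y$ be a spherical harmonic of even degree $l$, and let $P_l$ be the Legendre polynomial. The mean of $Y$ over the rotations of a point $c\in\mathbb S^2$ about $b$ is $P_l(\langle b,c\rangle)Y(b)$.

The torus $T_{a,b}$ is an orbit of the isometries $q\mapsto e^{\theta a}qe^{\phi b}$. For $u(q):=Y(\rho(q)c)$, averaging first in $\phi$ and then in $\theta$ gives
$$\mathrm I[u](a,b)=2\pi^2P_l(0)\,Y(a)\,P_l(\langle b,c\rangle).$$
Now $P_l(0)\neq0$, and the functions $P_l(\langle\cdot,c\rangle)$ span the harmonics of degree $l$. Hence $\mathcal P$ contains all products $Y(a)Y'(b)$ of such harmonics. By the addition theorem, it contains $P_l(\langle a,Rb\rangle)$ for every even $l$. $\square$

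Call $F\in\mathcal P$ *admissible* if it is a Morse function and any two distinct critical points $(a,b)$ and $(a',b')$ satisfy $\langle a,a'\rangle^2\neq\langle b,b'\rangle^2$.

**Lemma 4.2.2.** *The polynomials $u$ for which $\mathrm I[u]$ is admissible are dense in $C^\infty(\mathbb S^3)$.*

**Proof:** We first show that the differentials of an element of $\mathcal P$ can be prescribed at any distinct points $p_1,\dots,p_n$. If not, there are tangent vectors $v_j$ at $p_j$, with $v_1\neq0$ say, such that $\sum dV(v_j)=0$ for all $V\in\mathcal P$.

Consider $df_R(v_1)$ and $f_R(p_1)-f_R(p_j)$, for $j>1$, as analytic functions of $R\in\mathrm{SO}(3)$. The first is not identically zero, because rotations span all $3\times3$ matrices. Nor are the others, because the zero set of $R\mapsto f_R(p)$ determines the torus $p$. Choose $R$ at which none vanishes. Choose a polynomial $\chi$ with $\chi'=1$ at $f_R(p_1)$ and $\chi'=0$ at the other $f_R(p_j)$. Then $V:=\chi(f_R)$ gives a contradiction.

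Now take any polynomial $u$. By the case $n=1$, compactness and Sard's theorem, an arbitrarily small polynomial perturbation makes $\mathrm I[u]$ a Morse function. By the general case and the implicit function theorem, a further small perturbation moves its critical points to any prescribed nearby positions. Since the required inequalities define a dense set of positions, the result follows. $\square$

**4.3 - The Morse-Smale property.** Transversality rests on the following lemma.

**Lemma 4.3.1.** *Let $F$ be admissible, let $\gamma$ be a non-constant gradient flow of $F$, and let $\nu\neq0$ be an adjoint field. There exists $V\in\mathcal P$ such that $\int_{\mathbb R}dV(\nu)\,d\tau\neq0$.*

**Proof:** The curve $\gamma$ is analytic, and extends continuously and injectively to $[-\infty,\infty]$. The product $\langle\nu,\dot\gamma\rangle$ is constant and tends to $0$. Since neither field vanishes, they are everywhere linearly independent. Lift $\gamma$ to a curve $(a,b)$ in $\mathbb S^2\times\mathbb S^2$, and write $\nu=(\nu_1,\nu_2)$.

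By admissibility, after translating time, the analytic function
$$\langle a(\tau),a(0)\rangle^2-\langle b(\tau),b(0)\rangle^2\tag{4.2}$$
is not identically zero. It thus has countably many zeros in $[-\infty,\infty]$.

Let $\mathcal O$ be the set of $R\in\mathrm O(3)$ with $Rb(0)=a(0)$, which is a pair of circles. For $R\in\mathcal O$, the function $f_R\circ\gamma$ attains its maximum $1$ at $0$. Suppose that it also does so at $\tau\neq0$. Then $Rb(\tau)=\pm a(\tau)$, so that $\tau$ is a zero of (4.2). Moreover $b(\tau)\neq\pm b(0)$ by injectivity, so that $\tau$ determines $R$ up to finitely many choices. The maximum is therefore unique for all but countably many $R\in\mathcal O$.

Next, identify the tangent planes at $a(0)$ and $b(0)$ with $\mathbb R^2$, so that $\mathcal O$ becomes $\mathrm O(2)$. At $\tau=0$, set $p:=\dot a-R\dot b$ and $m:=\nu_1-R\nu_2$. Then
$$\det(p,m)=\big[\det(\dot a,\nu_1)+\det(R)\det(\dot b,\nu_2)\big]-\big[\det(\dot a,R\nu_2)+\det(R\dot b,\nu_1)\big].$$
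If this vanished for all $R$, then replacing $R$ by $-R$ would show that both brackets vanish. Since $\mathrm O(2)$ spans all $2\times2$ matrices, all six minors of the pair $(\dot\gamma,\nu)$ would vanish, contradicting independence. We may therefore fix $R\in\mathcal O$ for which the maximum is unique and $\det(p,m)\neq0$.

Let $n$ be the unit vector orthogonal to $a(0)$ and $p$ with $\langle n,m\rangle>0$. Choose a smooth path $R_\epsilon$ in $\mathrm O(3)$ with $R_0=R$ and $\partial_\epsilon R_\epsilon|_{\epsilon=0}\,b(0)=-n$. Then
$$d_\epsilon(\tau):=a(\tau)-R_\epsilon b(\tau)=\epsilon n+\tau p+O(\epsilon^2+\tau^2),\qquad\langle a,R_\epsilon b\rangle=1-\tfrac12|d_\epsilon|^2.$$
As $\epsilon\downarrow0$, the maximum points $\tau$ of $f_{R_\epsilon}\circ\gamma$ tend to $0$. They satisfy $|d_\epsilon(\tau)|\leq|d_\epsilon(0)|$ and, since $n\perp p$, this forces $\tau=o(\epsilon)$. At all of these points,
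$$df_{R_\epsilon}(\nu)=-2\langle a,R_\epsilon b\rangle\langle d_\epsilon,\nu_1-R_\epsilon\nu_2\rangle=-2\epsilon\langle n,m\rangle+o(\epsilon)<0.$$

Fix such an $\epsilon$ and write $f:=f_{R_\epsilon}$. Then $df(\nu)<0$ on an open set $U$ containing the maximum points. Outside $U$, we have $f\circ\gamma\leq\mu$ for some $\mu<\max f\circ\gamma$. Choose $\mu'$ strictly between these two numbers. Since $\nu$ is integrable, there are $c,C>0$ such that, for all $k\geq0$,
$$\int_{\mathbb R}f^k\,df(\nu)\,d\tau\leq-c(\mu')^k+C\mu^k.$$
This is negative for large $k$. By Lemma 4.2.1, we may take $V:=f^{k+1}$. $\square$

**Proof of Theorem 1.3.2:** The set of $u$ for which $\mathrm I[u]$ is a Morse function is open, and it is dense by Lemma 4.2.2. Since $C^\infty(\mathbb S^3)$ is second countable, it suffices to prove genericity near each point of this set.

Near such a point, the critical points persist. Fix two distinct ones. By the stable manifold theorem, the unstable manifold of the first and the stable manifold of the second are images of immersions $\sigma^-_u$ and $\sigma^+_u$ of euclidean spaces. These vary continuously with $u$ in $C^1_{\mathrm{loc}}$, and smoothly along finite-dimensional families. Let $\mathcal U_k$ be the set of $u$ for which they are transverse over the closed balls of radius $k$. This set is open, and it remains to show that it is dense.

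Let $u$ be a polynomial with $\mathrm I[u]$ admissible. Let $\gamma(0)$ be an intersection point, and let $\nu\neq0$ be an adjoint field along $\gamma$. Vary $\mathrm I[u]$ in the direction $V\in\mathcal P$. The resulting variations $\eta^\pm$ of the half-trajectories starting on $\sigma_u^\pm$ are bounded and solve $D_\gamma\eta^\pm=-\nabla V$. Hence $\partial_\tau\langle\nu,\eta^\pm\rangle=-dV(\nu)$, and integration gives Melnikov's formula
$$\langle\nu(0),\eta^+(0)-\eta^-(0)\rangle=\int_{\mathbb R}dV(\nu)\,d\tau.$$
By Lemma 4.3.1, the vectors $\eta^+(0)-\eta^-(0)$ and the tangent spaces of the two manifolds therefore span the tangent space of $\mathrm{CL}$.

By compactness, there is a finite-dimensional space $E$ of polynomials such that
$$(v,x_-,x_+)\mapsto\big(\sigma^-_{u+v}(x_-),\sigma^+_{u+v}(x_+)\big)$$
is transverse to the diagonal for $|x_\pm|\leq k+1$ and small $v\in E$. The parametric transversality theorem gives $u+v\in\mathcal U_k$ for almost all such $v$. By Lemma 4.2.2, $\mathcal U_k$ is dense. Intersecting over all $k$ and all pairs of critical points completes the proof. $\square$

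## A - Function spaces.

**A.1 - Parabolic Hölder spaces.** Fix $\alpha\in\,]0,1[$, and give $\mathbb T\times\mathbb R$ the parabolic distance $|x-x'|+|t-t'|^{1/2}$. The space $X^0$ consists of the bounded functions which are uniformly $\alpha$-Hölder for this distance. Its norm $\|\cdot\|_0$ is the sum of the supremum and the Hölder seminorm.

The space $X^2$ consists of those $w$ for which $w$, $Dw$, $D^2w$ and $\partial_tw$ lie in $X^0$, and $\|w\|_2$ is the sum of their norms. We say *parabolic class $C^{k+\alpha}$* for the classical Hölder class $C^{k+\alpha,(k+\alpha)/2}$. The spaces $X^0$ and $X^2$ correspond to $k=0$ and $k=2$.

**A.2 - Classical results.** The first result below is the solvability of the heat equation over $\mathbb R^2\times\mathbb R$ (Chapter 8 of [8]), applied to periodic data. The second is interior Schauder regularity ([8], and Chapters III and IV of [9]). The third is Theorem V.10.5 of [4].

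**Theorem A.2.1.** *The operator $\partial_t-2\Delta+1:X^2\to X^0$ is an isomorphism.*

**Theorem A.2.2.** *Let $w$ be locally of parabolic class $C^{2+\alpha}$ and solve $\partial_tw=a^{ij}w_{ij}+b$, with $a$ positive-definite. If $a$ and $b$ are locally of parabolic class $C^{k+\alpha}$, then $w$ is locally of parabolic class $C^{k+2+\alpha}$.*

**Theorem A.2.3, Schauder-Tychonoff.** *Every continuous self-map of a non-empty, compact, convex subset of a Hausdorff, locally convex space has a fixed point.*

## B - Bibliography.

[1] Alikakos N. D., Freire A., The normalized mean curvature flow for a small bubble in a Riemannian manifold, *J. Diff. Geom.*, **64**, (2003), 247–303

[2] Brakke K. A., *The motion of a surface by its mean curvature*, Princeton University Press, (1978)

[3] Chen J., Gaspar P., Mean curvature flow and low energy solutions of the parabolic Allen-Cahn equation on the three-sphere, arXiv:2107.09140

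[4] Dunford N., Schwartz J. T., *Linear operators, Part I*, Interscience, (1958)

[5] Hamilton R., Harnack estimate for the mean curvature flow, *J. Diff. Geom.*, **41**, no. 1, (1995), 215–226

[6] Hartman P., *Ordinary differential equations*, Wiley, (1964)

[7] Henry D., *Geometric theory of semilinear parabolic equations*, Lecture Notes in Mathematics, **840**, Springer Verlag, (1981)

[8] Krylov N. V., *Lectures on elliptic and parabolic equations in Hölder spaces*, Graduate Studies in Mathematics, **12**, American Mathematical Society, (1996)

[9] Ladyženskaja O. A., Solonnikov V. A., Ural'ceva N. N., *Linear and quasi-linear equations of parabolic type*, American Mathematical Society, (1968)

[10] Magaño C. V. S., Smith G., On eternal mean curvature flows of tori in perturbations of the unit sphere, *Pacific J. Math.*, **320**, no. 2, (2022), 319–363, arXiv:2004.00054

[11] Mramor A., Payne A., Ancient and eternal solutions to mean curvature flow from minimal surfaces, arXiv:1904.08439

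[12] Palmer K. J., Exponential dichotomies and transversal homoclinic points, *J. Differential Equations*, **55**, no. 2, (1984), 225–256

[13] Schwarz M., *Morse homology*, Birkhäuser Verlag, (1993)

[14] Smith G., Eternal forced mean curvature flows II - Existence, arXiv:1508.05688

[15] Weinstein M. I., Modulational stability of ground states of nonlinear Schrödinger equations, *SIAM J. Math. Anal.*, **16**, (1985), 472–491

[16] White B., The space of minimal submanifolds for varying Riemannian metrics, *Indiana Univ. Math. J.*, **40**, no. 1, (1991), 161–200
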